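\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ci}{\mathbf{i}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Compact subgroups in families of vector extensions]{Compact subgroups in families of universal vector extensions and specialization of differential Galois groups}
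\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11U09, 12H05, 14K05}

\begin{document}

\begin{abstract}
We prove that, outside a proper Zariski closed set, a subvariety of the universal vector extension of a complex abelian scheme meets the maximal compact subgroups of the fibers in at most the expected dimension. This is a relative version, in all dimensions, of the sharpened Manin--Mumford theorem of Corvaja, Masser and Zannier. We apply the method to linear differential equations with any number of parameters. Up to a codimension determined by an associated Jacobian, the loci where the Galois group degenerates lie on hypersurfaces of bounded degree defined over the ground field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA\to S$ be an abelian scheme of relative dimension $g$ over a smooth irreducible complex variety and let $\cA^\natural$ be its universal vector extension. As a complex Lie group,
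$$
\cA^\natural_s=H_1(\cA_s,\C)/H_1(\cA_s,\Z).
$$
The Euclidean closure of the torsion of this group is its maximal compact subgroup $\cK_s=H_1(\cA_s,\R)/H_1(\cA_s,\Z)$. The union $\cK$ of the $\cK_s$ has real codimension $2g$ in $\cA^\natural$.

Corvaja, Masser and Zannier \cite{CMZ} discovered that, for a fixed elliptic curve, the Manin--Mumford statement in $\cA^\natural$ remains true when the torsion is replaced by all of $\cK$: an algebraic curve meets $\cK$ in a finite set. Jones and Schmidt \cite{JS} treated a fixed product of $g$ elliptic curves and subvarieties of dimension at most $g$. In families, Schmidt \cite{Sch} studied torsion points on curves in additive extensions of elliptic schemes, and Gao and Habegger \cite{GH} proved the relative Manin--Mumford conjecture for $\cA$ itself.

Here we solve the problem for $\cK$ with no restriction on the abelian scheme or on the dimension. Let $K\supseteq\C$ be algebraically closed and let $A$ be an abelian variety over $K$. We call a point of $A(K)$ \emph{constant} if it is the sum of a torsion point and a point $\varphi(c)$, where $A_0$ is a complex abelian variety, $c\in A_0(\C)$ and $\varphi:A_{0,K}\to A$ is a homomorphism. For $P\in A(K)$, we write $\gen{P}$ for the smallest abelian subvariety $B$ such that $P$ is constant in $A/B$. The generic point of an irreducible subvariety $X\subseteq\cA^\natural$ projects to a point $P$ of an abelian variety over $\overline{\C(X)}$, and we put $b(X)=\dim\gen{P}$. Thus $b(X)=g$ means that $X$ generates $\cA$ modulo constants.

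\begin{theorem}\label{mainthm}
Let $X\subseteq\cA^\natural$ be an irreducible subvariety with $b(X)\geq1$. There is a proper Zariski closed subset $X_0\subset X$ such that
$$
\dim_\R\big((X\setminus X_0)\cap\cK\big)\leq 2\big(\dim X-b(X)\big),
$$
and such that $(X\setminus X_0)\cap\cK$ is empty if $\dim X\leq b(X)$.
\end{theorem}

Both assertions are sharp. If $X$ is the preimage of a subvariety $Y\subseteq\cA$ which generates $\cA$ modulo constants, then $\dim X=\dim Y+g$ and $X\cap\cK$ projects bijectively onto $Y$.

Our second result concerns a question of Zannier \cite[p.~550]{Za}, who asks for which values of the parameters a family of differential equations acquires solutions of a simpler kind than the generic ones. Let $k\subset\C$ be a number field and let $S\subseteq\mathbb{A}^q$ now be a geometrically irreducible affine variety over $k$, of dimension $n\geq1$. Consider a system
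\begin{equation}\label{system}
y'=My,\qquad M\in\mathrm{Mat}_m\big(k(S)(x)\big).
\end{equation}
We fix an ordinary point $x_0\in\Q$ and normalize fundamental matrices to be the identity at $x_0$. The Galois group $G\subseteq\GL_m$ of \eqref{system} over $\overline{k(S)}(x)$ is then defined over $k(S)$, and extends to a group scheme $\cG$ over a dense open subset of $S$. We call $s\in S(\C)$ \emph{good} if these data specialize at $s$ and the specialized system has Galois group $\cG_s$. Otherwise $s$ is \emph{exceptional}.

The exceptional set was studied by Singer \cite{Si} and by Hrushovski \cite[Section V]{Hr}. Feng and Wibmer \cite{FW} proved that a point is good as soon as specialization at it is injective on two finitely generated groups. The first is a group of regular functions on $S$, and a condition of this kind defines what they call an \emph{ad-open} set. The second is a group of points of a Jacobian. They also showed that the second group is not needed when $G$ is connected.

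Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\overline{k(S)}(x)$ in the Picard--Vessiot field of \eqref{system}. Let $g_0$ be the least dimension of a non-zero abelian subvariety of its Jacobian, with $g_0=\infty$ if $C$ is rational.

\begin{theorem}\label{galthm}
There is an integer $d$ with the following property. Every exceptional $s\in S(\C)$ with
$$
\trdeg_k k(s)\geq n-g_0
$$
is a zero of a polynomial of degree at most $d$, with coefficients in $k$, which does not vanish identically on $S$. In particular, if $g_0\geq n$, the good points of $S(\Qbar)$ contain an ad-open set.
\end{theorem}

In other words, the Jacobian condition can be dropped in codimension at most $g_0$. This always includes codimension one, and a connected $G$ has $g_0=\infty$. For $g_0=1$ the range cannot be enlarged, as we show at the end of the paper. For $g_0\geq2$ we expect the conclusion to hold in every codimension less than $2g_0$, but we do not prove this. We do not compute $d$ either.

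As in \cite{JS}, the proofs combine tame geometry with functional transcendence. A section of $\cA^\natural$ lies in $\cK$ where its logarithm is real. We make this condition holomorphic by passing to the product of $S$ with its complex conjugate, a familiar device (see for instance \cite{Ta}), and we apply an Ax--Schanuel theorem there. Equations can be lost if the section and its conjugate become dependent. We show that part of the section then descends to a smaller base, and that the dimension of this base makes up for the loss. The argument allows real linear combinations of logarithms, so o-minimality makes it uniform in a finitely generated group of sections. We reduce Theorem \ref{galthm} to this uniform statement along the lines of \cite{Hr} and \cite{FW}. The treatment of characters through residues and Jacobians goes back to Compoint and Singer \cite{CS}.

Throughout, to \emph{shrink} a variety means to replace it by a smooth irreducible affine variety that is \'etale over it.

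\section{The relative Manin--Mumford conjecture}\label{secmm}

In this section we record some properties of constant points and compare Theorem \ref{mainthm} with the known results on torsion.

Constant points form a divisible group which contains the torsion and is preserved by homomorphisms. By Poincar\'e reducibility, a point is constant if its image under a homomorphism with finite kernel is constant, and a constant point of a quotient lifts to a constant point. It follows that $\gen{P}$ exists and that
\begin{equation}\label{funct}
\gen{f(P)}=f(\gen{P})
\end{equation}
for every homomorphism $f$. Homomorphisms and abelian subvarieties do not change when the algebraically closed ground field is enlarged, so neither does $\gen{P}$.

We have an exact sequence $0\to F\to\cA^\natural\to\cA\to0$, where $F=F(\cA)$ is a vector group, and $\cK_s$ maps bijectively onto $\cA_s$. A constant point $Q$ of the geometric generic fiber has a lift $Q^\natural$ which, after shrinking $S$, is an algebraic section with values in $\cK$. Indeed, a torsion point lifts to a torsion point, and $\varphi(c)$ lifts to $\varphi^\natural(c^\natural)$, where $c^\natural$ is the lift of $c$ to the maximal compact subgroup of $A_0^\natural$. Such a lift is unique, hence additive in $Q$. Its logarithms are holomorphic and real, hence locally constant.

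\begin{corollary}\label{cormm}
Let $X\subseteq\cA^\natural$ be irreducible, with geometric generic point $\gamma\in A^\natural(\overline{\C(X)})$. If $X\cap\cK$ is Zariski dense in $X$, then $\gamma\in Q^\natural+B^\natural$, where $Q$ is constant and $B\subseteq A$ is an abelian subvariety with $B=0$ or $\dim B<\dim X$. If the torsion points are Zariski dense in $X$, one can take $Q$ to be torsion.
\end{corollary}

\begin{proof}
Let $P$ be the projection of $\gamma$, put $B=\gen{P}$ and choose a constant $Q$ with $P-Q\in B$. Theorem \ref{mainthm} gives the bound on $\dim B$. The image of $\gamma-Q^\natural$ in $(A/B)^\natural$ lies in the vector subgroup. It lies in the compact subgroup at a Zariski dense set of points, so it is zero. In the torsion case the constant logarithm of the image of $Q^\natural$ is rational. This image is therefore torsion, and it lifts to a torsion point of $A^\natural$.
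\end{proof}

For torsion points, \cite{GH} applied to the projection of $X$ gives $\dim B\leq\dim X$. The corollary gives the strict inequality, without any arithmetic. A dimension count suggests that density of the torsion should even force $2\dim B\leq\dim X$. We leave this open.

\section{Periods and logarithms}

We collect here the transcendence results that we need.

Let $V=V(\cA)$ be the local system with fibers $H_1(\cA_s,\Z)$. The Lie algebra $\cH$ of $\cA^\natural$ is an algebraic vector bundle with its Gauss--Manin connection, which is regular singular and has $V_\C$ as its sheaf of flat sections. The complex structure of $\cA_s$ is an operator $\ci$ on $V_{\R,s}$, and $F_s\subset V_{\C,s}$ is one of its two eigenspaces. We write $\ci$ also for the induced operator on the dual. A \emph{subvariation} is a real local subsystem stable under $\ci$ at every point. A polarization provides a complement to every subvariation. By \cite{De70}, flat subbundles and flat maps of regular singular connections are algebraic.

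Let $\gamma$ be a section of $\cA^\natural$, with projection $P$ to $\cA$. Locally $\gamma$ has a holomorphic logarithm $\beta$ with values in $V_\C$, unique up to $V$. We set
$$
\rho(\gamma)=\im\beta .
$$
This is a real-analytic section of the flat bundle $V_\R$. It is additive in $\gamma$, is compatible with homomorphisms, and vanishes exactly where $\gamma$ lies in $\cK$.

The form $d\beta$ is an algebraic section of $\cH\otimes\Omega^1_S$, namely the logarithmic derivative of $\gamma$ (see \cite{MM} and the appendix of \cite{BP}). We extend the connection to $\cH_\gamma=\cH\oplus\mathcal{O}_Se$ by $\nabla e=-d\beta$. This connection is regular singular, being an extension of two such. Its flat sections are spanned by $V_\C$ and $e+\beta$, and it underlies the variation of mixed Hodge structure of the 1-motive $[\Z\to\cA]$ given by $P$. The identity component $\mathbf{G}$ of the Zariski closure of its monodromy is a group of affine transformations of $V_\C$.

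\begin{lemma}[Andr\'e]\label{lemmono}
The group $W$ of translations in $\mathbf{G}$ contains $V(\gen{P})_\C$, and $\mathbf{G}/W$ is semisimple.
\end{lemma}

\begin{proof}
The second assertion is Deligne's semisimplicity theorem \cite[4.2]{De71}. By \cite[Theorem 1]{An}, $\mathbf{G}$ is normal in the generic Mumford--Tate group of the 1-motive. Hence, after shrinking $S$, the monodromy lies in $\mathbf{G}$ and $W=V(\mathcal{B})_\C$ for an abelian subscheme $\mathcal{B}$. The semisimple group $\mathbf{G}/W$ has a fixed point in $V_\C/W$, so a non-zero multiple of the image of $P$ in $\cA/\mathcal{B}$ has a global logarithm. This multiple is infinitely divisible in the group of sections, and is constant by the Lang--N\'eron theorem.
\end{proof}

A connected complex algebraic group is called \emph{sparse} if every proper Lie subalgebra is contained in the Lie algebra of a proper algebraic subgroup. We use the following form of \cite[Theorem A]{BCFN}.

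\begin{theorem}[Bl\'azquez-Sanz, Casale, Freitag, Nagloo]\label{thmas}
Let $\Pi\to S$ be an algebraic principal bundle under a sparse group $\mathbf{G}$, with a flat principal connection whose Galois group is $\mathbf{G}$. Let $Z\subseteq\Pi$ be an irreducible subvariety, and let $Y$ be an irreducible component of the intersection of $Z$ with a horizontal leaf. If the projection of $Y$ is Zariski dense in $S$, then $\dim Z\geq\dim Y+\dim\mathbf{G}$.
\end{theorem}

\begin{lemma}\label{lemtransc}
Let $\beta$ be a logarithm of $\gamma$ on a simply connected open set, and let $Y$ be a connected complex submanifold of this set which is Zariski dense in $S$. If $\phi$ is a linear map on $V_\C$ and $\phi\circ\beta$ vanishes on $Y$, then
$$
\dim Y\leq\dim S-\dim\phi\big(V(\gen{P})_\C\big).
$$
\end{lemma}

\begin{proof}
The group $\mathbf{G}$ is sparse. Indeed, by a theorem of Chevalley, a subalgebra whose algebraic envelope is $\operatorname{Lie}\mathbf{G}$ contains the derived algebra. By Lemma \ref{lemmono} the abelianization of $\mathbf{G}$ is a vector group, in which every subalgebra is algebraic.

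Shrink $S$ so that the monodromy lies in $\mathbf{G}$. Let $\iota_s:(\cH_\gamma)_s\to V_\C\oplus\C$ be the flat frame that is the identity on $V_\C$ and sends $e+\beta$ to $(0,1)$. Since the connection is regular singular, the $\mathbf{G}$-translates of the $\iota_s$ form an algebraic principal bundle $\Pi$ with Galois group $\mathbf{G}$. Define a morphism $\theta:\Pi\to V_\C$ by $\iota(e)=(-\theta(\iota),1)$. Then $\theta(\iota_s)=\beta(s)$, and $W$ acts on $\theta$ by translations. So the zero locus of $\phi\circ\theta$ has codimension at least $\dim\phi(W)$ in each $W$-orbit, and hence in $\Pi$. One of its components contains the horizontal lift of $Y$. Theorem \ref{thmas} and Lemma \ref{lemmono} now give the inequality.
\end{proof}

\section{O-minimal structures and hypersurfaces of bounded degree}

In this section \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$, which has analytic cell decomposition \cite{DM}. We take $S\subseteq\C^q$ smooth, irreducible and affine, of dimension $n$. A \emph{hypersurface of degree at most $d$} is the zero set in $S$ of a polynomial of degree at most $d$ that does not vanish identically on $S$.

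\begin{lemma}\label{lemdef}
Let $\gamma$ be a section of $\cA^\natural$. Then $S$ is covered by finitely many simply connected definable open sets on each of which the coordinates of $\rho(\gamma)$ in a flat basis are definable.
\end{lemma}

\begin{proof}
Take a compactification of $S$ whose boundary has normal crossings. The local monodromies of $\cH_\gamma$ are quasi-unipotent. By \cite{De70}, on a small polydisc the coordinates of $e$ in a flat basis are finite sums of terms
$$
h(z)\prod_j z_j^{\alpha_j}(\log z_j)^{m_j},
$$
with $h$ holomorphic, $\alpha_j\in\Q$ and $m_j\geq0$, the product being over the boundary coordinates. Such terms are definable on products of sectors and discs inside a smaller polydisc. Finitely many of these products cover $S$, and $e=(e+\beta)-\beta$.
\end{proof}

The next lemma turns a qualitative statement about each member of a family into a uniform one.

\begin{lemma}\label{lemunif}
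Let $\cU\subseteq\R^r\times S$ be definable and let $0\leq t<n$ be an integer. Suppose that no fiber $\cU_a$ contains a connected real-analytic submanifold of dimension greater than $2t$ which is Zariski dense in $S$. Then there is $d$ such that, for every $a$, a single hypersurface of degree at most $d$ contains all irreducible complex subvarieties of dimension at least $t$ that lie in $\cU_a$.
\end{lemma}

\begin{proof}
Decompose $\cU$ into analytic cells. Each cell is the image of an analytic diffeomorphism
$$
(a,y)\mapsto(a,\Phi(a,y)),\qquad (a,y)\in T\times(0,1)^u,
$$
where $T\subseteq\R^r$ is an analytic cell. Suppose $u>2t$. Let $f_1,\dots,f_l$ be a basis of the polynomial functions of degree at most $d$ on $S$. The fiber of the cell at $a$ lies on a hypersurface of degree at most $d$ if and only if
$$
\det\big(f_i(\Phi(a,y_j))\big)=0\quad\text{for all }y_1,\dots,y_l .
$$
These analytic equations define a closed set $T_d\subseteq T$, and $T=\bigcup_dT_d$ by hypothesis. By Baire's theorem some $T_d$ has an interior point, and then $T_d=T$ by analytic continuation.

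Taking a product over the cells, we get hypersurfaces $H_a$ of bounded degree and a definable set $\cU'$ with fibers of dimension at most $2t$, such that $\cU_a\subseteq H_a\cup\cU'_a$.

Let $Z_1,\dots,Z_p\subseteq\cU_a$ be distinct irreducible subvarieties of dimension at least $t$, not contained in $H_a$. They have dimension exactly $t$. Choose a general linear map $\C^q\to\C^t$. Its fiber over a general point meets $\cU'_a$ in a finite set, which contains $\sum_i\deg Z_i$ distinct points of $\bigcup_i Z_i$. The finite members of a definable family have bounded cardinality, so $\sum_i\deg Z_i$ is bounded independently of $a$. As $t<n$, each $Z_i$ lies on a hypersurface of degree at most $\deg Z_i$. We add these hypersurfaces to $H_a$.
\end{proof}

\section{Real values of logarithms}

Let $\gamma$ be a section of $\cA^\natural$ over $S$, with projection $P$, and let $N\subseteq V_\R^\vee$ be a subvariation. We do not assume that $N$ is defined over $\Q$. Put
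$$
U(\gamma,N)=\{s\in S:\ \mu(\rho(\gamma)(s))=0\text{ for all }\mu\in N_s\},
$$
and let $2h$ be the rank of the restriction map $N\to V(\gen{P})_\R^\vee$. Both theorems rest on the following estimate, whose proof occupies this section.

\begin{proposition}\label{mainprop}
Let $U_0\subseteq U(\gamma,N)$ be a connected real-analytic submanifold which is Zariski dense in $S$. Then
$$
\dim_\R U_0\leq2(\dim S-h).
$$
\end{proposition}

Every non-empty open subset of $U_0$ is still Zariski dense. We may therefore shrink $S$, replacing $U_0$ by a lift of a small open piece, and we do so without further comment.

\begin{lemma}\label{lemred}
It suffices to prove Proposition \ref{mainprop}, for a given $\dim S$, when $\gen{P}$ is the whole geometric generic fiber $A$.
\end{lemma}

\begin{proof}
After an isogeny we have $A=B\times B'$ and $P=(P_1,Q)$, with $\gen{P_1}=B$ and $Q$ constant. Thus $\gamma=(\gamma_1,Q^\natural+\nu)$ for a section $\nu$ of $F(B')$. Let $N_0$ be a subvariation of $N$ complementary to the kernel of the restriction to $V(B)_\R$. It has rank $2h$.

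The surjection $V(B)_\R\to N_0^\vee$ splits. So there is a morphism of variations $\sigma:V(B')_\R\to V(B)_\R$ such that $\mu(\sigma v,0)=\mu(0,v)$ for all $\mu\in N_0$. Then $\sigma\nu$ is an algebraic section of $F(B)$, and
$$
\mu\big(\rho(\gamma_1+\sigma\nu),0\big)=\mu(\rho(\gamma))\qquad(\mu\in N_0).
$$
We replace $\gamma$ by $\gamma_1+\sigma\nu$ and $N$ by the restriction of $N_0$ to $V(B)_\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
We use induction on $n=\dim S$. If $n=0$, then $P$ is constant and $h=0$. Let $n\geq1$, so that $u=\dim_\R U_0\geq1$. By Lemma \ref{lemred} we may suppose that $\gen{P}=A$, so $N$ has rank $2h$.

Let $\bar S$, $\bar\cA$, $\bar\gamma$ and $\bar P$ be the complex conjugates of our data, and let $s\mapsto\bar s$ be the antiholomorphic bijection $S\to\bar S$. Conjugation identifies $V(\bar\cA)_{\bar s}$ with $V_s$ and reverses the complex structure. In particular, $N$ is also a subvariation for $\bar\cA$. If $\beta$ is a logarithm of $\gamma$, then $\beta'(\bar s)=\overline{\beta(s)}$ is a logarithm of $\bar\gamma$.

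We embed $U_0$ in $S\times\bar S$ by $s\mapsto(s,\bar s)$ and let $\Sigma$ be its Zariski closure. It is irreducible and dominates both factors. Fix an algebraic closure $L$ of $\C(\Sigma)$, and let $K,K'\subseteq L$ be the algebraic closures of $\C(S)$ and $\C(\bar S)$. The field $K_0=K\cap K'$ is algebraically closed. If $n_0$ is its transcendence degree over $\C$, then
\begin{equation}\label{dimsigma}
\dim\Sigma\leq2n-n_0.
\end{equation}
Over $L$, put $B=\gen{(P,\bar P)}$ and $D=(A\times\bar A)/B$, and write the quotient map as $(a,a')\mapsto f(a)-f'(a')$. By \eqref{funct}, $B$ surjects onto both factors, so $f$ and $f'$ are surjective. We shrink $\Sigma$ so that all these objects are defined over it. Consider the subvariation
$$
N_1=\{\xi\in V(D)_\R^\vee:\ f^*\xi\in N,\ f'^*\xi\in N\}
$$
on $\Sigma$, of rank $2h_1$. Since $f^*$ is injective, $h_1\leq h$.

We first prove that
\begin{equation}\label{keyineq}
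u\leq\dim\Sigma-2h+h_1 .
\end{equation}
The embedded manifold $U_0$ is totally real. Near one of its points it has a complexification $Y$, a complex manifold of dimension $u$. Every holomorphic function that vanishes on $U_0$ vanishes on $Y$. Hence $Y$ is contained in $\Sigma$, and it is Zariski dense there. Define
$$
\phi:V_\C\oplus V_\C\to N_\C^\vee,\qquad\phi(v,v')(\mu)=\mu(v-v').
$$
On $U_0$ we have $\beta-\beta'=2i\rho(\gamma)$, so $\phi(\beta,\beta')$ vanishes on $Y$.

The annihilator of $V(B)_\R$ consists of the pairs $(f^*\xi,-f'^*\xi)$. Thus $\phi$ has rank $2h-\dim\Xi$ on $V(B)_\C$, where, in the fiber at our point,
$$
\Xi=\{\xi\in N_1:\ f^*\xi=f'^*\xi\}.
$$
Under our identification, $f^*$ commutes with $\ci$ while $f'^*$ anticommutes with it. If both $\xi$ and $\ci\xi$ lie in $\Xi$, then
$$
\ci f^*\xi=f^*\ci\xi=f'^*\ci\xi=-\ci f'^*\xi=-\ci f^*\xi ,
$$
and so $\xi=0$. Therefore $\Xi\cap\ci\Xi=0$ and $\dim\Xi\leq h_1$. Now \eqref{keyineq} follows from Lemma \ref{lemtransc}, applied to the section $(\gamma,\bar\gamma)$ over $\Sigma$.

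If $n_0=n$, then \eqref{dimsigma} and \eqref{keyineq} give $1\leq u\leq n-h$, and we are done. Suppose $n_0<n$. By the same two inequalities it is enough to prove that
\begin{equation}\label{descent}
h_1\leq n_0 .
\end{equation}
For this we descend to $K_0$ and apply the inductive hypothesis.

Being a quotient of $A$ and of $\bar A$, the abelian variety $D$ has models over $K$ and over $K'$. Give it a polarization and a level structure. Its point in the fine moduli space is rational over both fields, hence over $K_0$. So $D$ has a model over $K_0$, and for this model $f$ is defined over $K$ and $f'$ over $K'$.

After shrinking $\Sigma$, we get a dominant morphism $\pi:\Sigma\to S_0$ to a smooth variety with $\overline{\C(S_0)}=K_0$, such that $D$ comes from an abelian scheme over $S_0$. The image of the fundamental group of $\Sigma$ has finite index in that of $S_0$. Replacing $S_0$ by the corresponding cover, we see that $N_1$ descends to a local system on $S_0$. It is stable under $\ci$ on a dense open set, so it is a subvariation. Let $F_1\subseteq F(D)$ be the algebraic subbundle on $S_0$ annihilated by $N_1$.

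The point $Q=f(P)-f'(\bar P)$ is constant, so $Q^\natural$ is defined over $K_0$. The difference
$$
\nu=f^\natural(\gamma)-f'^\natural(\bar\gamma)-Q^\natural
$$
is a section of $F(D)$. On $U_0$, for $\xi\in N_1$, we have
$$
\xi(\im\nu)=(f^*\xi)(\rho(\gamma))-(f'^*\xi)(\rho(\bar\gamma))=0 .
$$
As $\operatorname{Re}\nu=\pm\ci\im\nu$ and $N_1$ is stable under $\ci$, it follows that $\xi(\nu)=0$. Thus $\nu$ lies in $F_1$ on $U_0$, and therefore on $\Sigma$.

Consequently $f^\natural(\gamma)$ and $f'^\natural(\bar\gamma)+Q^\natural$ have the same image in the $K_0$-group $D^\natural/F_1$. This image is rational over $K$ and over $K'$, hence over $K_0$. Lift it to $\gamma_0\in D^\natural(K_0)$. After shrinking $S_0$ and $\Sigma$ again, $\gamma_0$ is a section over $S_0$.

The projection of $\gamma_0$ is $f(P)$, and $\gen{f(P)}=D$ by \eqref{funct}. Moreover $f^\natural(\gamma)-\gamma_0$ lies in $F_1$, so $\pi(U_0)\subseteq U(\gamma_0,N_1)$. The image of a small piece of $U_0$ on which $\pi$ has constant rank is a connected real-analytic submanifold, Zariski dense in $S_0$. By induction its dimension is at most $2(n_0-h_1)$. This proves \eqref{descent} and the proposition.
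\end{proof}

\section{Proof of Theorem \ref{mainthm} and a uniform version}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We take a smooth dense affine open subset of $X$ as the new base, and let $\gamma$ be the tautological section. With $N=V_\R^\vee$ we have $h=b(X)$, and $U(\gamma,N)$ is the set of points that lie in $\cK$. By Lemma \ref{lemdef} it is a finite union of analytic cells. Let $X_0$ be the union of the complement of our open set and the Zariski closures of the cells that are not Zariski dense. Since $b(X)\geq1$, the variety $X$ is not a point. So every remaining cell has a dimension $u\geq1$, and $u\leq2(\dim X-b(X))$ by Proposition \ref{mainprop}.
\end{proof}

We now let the section vary. We write $P_\gamma$ for the projection of $\gamma$ to $\cA$.

\begin{proposition}\label{propunif}
Let $S\subseteq\C^q$ be smooth, irreducible and affine, of dimension $n$. Let $\Gamma$ be a finitely generated group of sections of $\cA^\natural$, and let $1\leq c\leq n$. There is $d$ with the following property. If $\gamma\in\Gamma$ is non-zero and $\dim\gen{P_\gamma}$ is either $0$ or at least $c$, then the components of codimension at most $c$ of the zero locus of $\gamma$ lie on a hypersurface of degree at most $d$.
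\end{proposition}

\begin{proof}
The sections with $\gen{P_\gamma}=0$ form a subgroup of $\Gamma$. For these, $\nu_\gamma=\gamma-P_\gamma^\natural$ depends additively on $\gamma$. It is a rational section of $F$ on $S$, by the uniqueness of $P_\gamma^\natural$. The logarithm of $P_\gamma^\natural$ is real, so $\nu_\gamma$ vanishes at the zeros of $\gamma$ in a fixed dense open set. Since $\nu_\gamma$ varies in a finite-dimensional space, this settles the case $\nu_\gamma\neq0$. If $\nu_\gamma=0$, the non-zero section $\gamma$ has locally constant logarithm, and it has no zeros.

For the other sections, choose generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and put $B=\gen{(P_{\gamma_1},\dots,P_{\gamma_r})}\subseteq A^r$. For $a\in\R^r$, let $\lambda_a:V_\R^r\to V_\R$ be the map $(v_j)\mapsto\sum_j a_jv_j$, and let $2h(a)$ be its rank on $V(B)_\R$. If $a\in\Z^r$ and $\gamma=\sum_j a_j\gamma_j$, then $h(a)=\dim\gen{P_\gamma}$ by \eqref{funct}. The set
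$$
\cU=\Big\{(a,s)\in\R^r\times S:\ h(a)\geq c,\ \sum_ja_j\rho(\gamma_j)(s)=0\Big\}
$$
is definable by Lemma \ref{lemdef}.

Apply Proposition \ref{mainprop} to the section $(\gamma_1,\dots,\gamma_r)$ and to $N=\lambda_a^*V_\R^\vee$. It shows that $\cU$ satisfies the hypothesis of Lemma \ref{lemunif} with $t=n-c$. For integral $a$ with $h(a)\geq c$, the fiber $\cU_a$ contains the zero locus of $\sum_j a_j\gamma_j$, and the claim follows.
\end{proof}

\section{Stable lines in families of connections}

We return to the system \eqref{system} and prepare its reduction to rank one. This is a version of the first step of \cite{Hr} and \cite{FW}. For Picard--Vessiot theory we refer to \cite{PS}.

Call a subset of $S(\C)$ \emph{small} if there is a finitely generated additive subgroup $\Delta\subset\Qbar[S]$ such that each point of the subset is a zero of a non-zero element of $\Delta$. Finite unions of small sets are small, and so are proper closed subsets defined over $\Qbar$.

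The norms of the elements of $\Delta$ under a finite extension span a finite-dimensional $\Q$-vector space. Two things follow. First, the conclusion of Theorem \ref{galthm} says precisely that the points in question form a small set. Second, in proving it we may enlarge $k$ and shrink $S$ over $\Qbar$.

Put $K=\overline{k(S)}$ and let $Y$ be the normalized fundamental matrix. Away from the poles of $M$, the Zariski closure of the graph of $Y$ is an irreducible $G$-torsor over the $x$-line, with fiber $G$ at $x_0$. After shrinking $S$, it specializes at every $s$ to an irreducible $\cG_s$-torsor that contains the graph of $Y_s$. Therefore the specialized Galois group is contained in $\cG_s$, with equality as soon as the dimensions agree.

The embedding of $K(C)$ in $K((x-x_0))$ determines a point $o$ of $C$ above $x_0$. Over $K(C)$ the Galois group of \eqref{system} is the identity component $G^\circ$. We extend $C$ to a smooth projective family $\cC\to S$ with connected fibers. We choose disjoint sections $p_1,\dots,p_l$, avoiding $o$, outside of which the pulled-back system has no poles.

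Let $H_s$ be the Galois group of the specialized system over $\C(\cC_s)$. Specializing the $G^\circ$-torsor over $C$ as above, we may assume that the groups $\cG_s^\circ$ are the specializations of $G^\circ$ and that $H_s\subseteq\cG_s^\circ$. Then
\begin{equation}\label{goodcrit}
H_s=\cG_s^\circ\quad\Longrightarrow\quad s\text{ is good.}
\end{equation}

Fix a representation $E$ of $\GL_m$ over $\Q$. It gives a meromorphic connection $\nabla$ on the trivial bundle $E\otimes\mathcal{O}_{\cC}$. By the Galois correspondence, $\cL\mapsto\cL_o$ is a bijection from the $\nabla$-stable line subbundles on $\cC_s$ to the $H_s$-stable lines in $E_\C$. The same holds at the geometric generic point of $S$.

\begin{lemma}\label{lemres}
After shrinking $S$, there is a finite set $\mathcal{R}\subset\Qbar[S]$ such that, for every $s\in S(\C)$ and every $\nabla$-stable line subbundle $\cL$ on $\cC_s$, the residue of $\nabla|_{\cL}$ at each $p_i(s)$ is the value at $s$ of an element of $\mathcal{R}$.
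\end{lemma}

\begin{proof}
Let $z$ be a local parameter along $p_i$ and write $z^w\nabla_{d/dz}=z^w\,d/dz+\Theta$, where $w\geq1$ and $\Theta$ has entries in $\Qbar[S][[z]]$. A local generator $v$ of $\cL$ satisfies
\begin{equation}\label{riccati}
z^wv'+\Theta v=\alpha v,\qquad v(0)\neq0,
\end{equation}
for a power series $\alpha=\sum_j\alpha_jz^j$, and the residue is $\alpha_{w-1}$. For $j\geq w$, the pairs $(v,\alpha)$ that solve \eqref{riccati} modulo $z^j$ form a scheme $\mathcal{T}_j$ of finite type over $S$.

Let $\Omega\supseteq K$ be an uncountable algebraically closed field. The values of $\alpha_{w-1}$ on the $\Omega$-points of the geometric generic fiber of $\mathcal{T}_j$ form a constructible subset $R_j\subseteq\Omega$. Suppose that all the $R_j$ are infinite. Then they are cofinite, so their intersection is uncountable.

A countable system of polynomial equations and inequations over $\Omega$ is solvable if each of its finite subsystems is. Hence every element of $\bigcap_jR_j$ is the residue of a rank one submodule of the differential module $E\otimes\Omega((z))$. By the Jordan--H\"older theorem these submodules fall into finitely many isomorphism classes, and within a class the residue is determined modulo $\Z$. This is a contradiction.

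So some $R_j$ is finite, and it is then contained in $K$. After shrinking $S$, its elements are regular functions, and their graphs contain the constructible image of $\mathcal{T}_j$ in $S\times\mathbb{A}^1$. We do this for each $p_i$.
\end{proof}

\begin{lemma}\label{lemlines}
For $s$ outside a small set, every $H_s$-stable line in $E_\C$ is $\cG_s^\circ$-stable.
\end{lemma}

\begin{proof}
Suppose that evaluation at $s$ is injective on the group generated by $1$ and $\mathcal{R}$. If $\cL$ is a stable line subbundle on $\cC_s$, the residue theorem gives
$$
\deg\cL+r_1(s)+\dots+r_l(s)=0
$$
with $r_i\in\mathcal{R}$. This relation must hold identically on $S$, so $\deg\cL$ belongs to a finite set independent of $s$.

The stable line subbundles with these degrees are parametrized by a scheme of finite type over $S$. The points of $S$ over which one of them has a fiber at $o$ that is not stable under $\cG^\circ$ form a constructible set. By the Galois correspondence this set does not contain the generic point, so it lies in a proper closed subset.
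\end{proof}

\section{Proof of Theorem \ref{galthm}}

Let $\chi_1,\dots,\chi_r$ be a basis of the character group of $G^\circ$. The kernel of $(\chi_1,\dots,\chi_r):G^\circ\to\mathbb{G}_m^r$ is a product of finitely many one-parameter unipotent subgroups. After shrinking $S$, the same is true for every $\cG_s^\circ$. For $a\in\Z^r$ we put $\chi_a=\prod_i\chi_i^{a_i}$.

We first show that, outside a small set, an exceptional $s$ satisfies
\begin{equation}\label{chartriv}
\chi_a(H_s)=1\quad\text{for some }a\neq0 .
\end{equation}
We use the following theorem of Amzallag, Minchenko and Pogudin \cite[Theorem 3.1 and Lemma 5.2]{AMP}. Every closed subgroup $H\subseteq\GL_m(\C)$ lies in a closed subgroup $H'$, defined by equations of degree at most $(4m)^{3m^2}$, such that $H^\circ$ and $H'^\circ$ have the same unipotent elements.

Let $E$ be the exterior algebra of the space of polynomials of at most that degree in the matrix entries, with $\GL_m$ acting by right translation. Then $H'$ is the stabilizer of a line in $E_\C$, namely the top exterior power of its space of equations. Take $H=H_s$. By Lemma \ref{lemlines}, outside a small set we have $\cG_s^\circ\subseteq H'$. Thus $H_s$ contains all unipotent elements of $\cG_s^\circ$, and hence the kernel of $\cG_s^\circ\to\mathbb{G}_m^r$. If $s$ is exceptional, then by \eqref{goodcrit} $H_s$ does not surject onto $\mathbb{G}_m^r$. This proves \eqref{chartriv}.

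Next we turn characters into sections. The push-out of the $G^\circ$-torsor by $\chi_i$ is trivial on a Zariski neighborhood of $o$. A trivialization gives an element $y_i\in K(C)(Y)$, invertible at $o$, on which $G^\circ$ acts through $\chi_i$. Then $\omega_i=dy_i/y_i$ is a rational differential on $C$. We shrink $S$ so that all of this specializes, and we include the poles of the $\omega_i$ among the $p_j$.

Put $\omega_a=\sum_ia_i\omega_i$. For $a\neq0$ this is not the logarithmic differential of an element of $K(C)^\times$, because $\chi_a$ is non-trivial on $G^\circ$. On the other hand, \eqref{chartriv} gives
\begin{equation}\label{dlog}
\omega_a(s)=d\psi/\psi\quad\text{for some }\psi\in\C(\cC_s)^\times .
\end{equation}

Let $\Lambda\subseteq\Z^r$ be the group of those $a$ for which $\omega_a$ has at most simple poles, with residues that are constant integers. Outside a small set, evaluation at $s$ is injective on the group generated by $1$ and the coefficients of the principal parts of the $\omega_i$. Then \eqref{dlog} forces $a\in\Lambda$.

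For $a\in\Lambda$, let $D_a=\sum_j(\operatorname{res}_{p_j}\omega_a)\,p_j$. The operator $d+\omega_a$ is a relative connection without poles on $\mathcal{O}(D_a)$. The universal vector extension $\mathcal{J}^\natural$ of the Jacobian $\mathcal{J}$ of $\cC/S$ classifies line bundles with such a connection \cite{MM}. We obtain a homomorphism
$$
\Lambda\to\mathcal{J}^\natural(S),\qquad a\mapsto\gamma_a .
$$
The section $\gamma_a$ vanishes at a geometric point exactly when $\omega_a$ is a logarithmic differential on the corresponding fiber. So, outside a small set, every exceptional $s$ is a zero of a non-zero section $\gamma_a$.

We enlarge $k$ so that all the $\gamma_a$ are defined over it, and put $c=\min\{g_0,n\}$. The dimension of $\gen{P_{\gamma_a}}$ is $0$ or at least $c$, by the definition of $g_0$. Suppose now that $\trdeg_kk(s)\geq n-g_0$. A component through $s$ of the zero locus of $\gamma_a$ is defined over $\Qbar$, so it has codimension at most $c$.

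By Proposition \ref{propunif}, the union of the components of codimension at most $c$ lies on a hypersurface whose degree is bounded independently of $a$. This union is defined over $k$, and therefore so is the vector space of polynomials of given degree that vanish on it. The hypersurface can thus be chosen over $k$. Hence the points under consideration form a small set, which proves Theorem \ref{galthm}. \qed

\begin{remark}
For $g_0=1$ the conclusion fails in codimension two. Let $\mathcal{E}$ be an elliptic curve $y^2=4x^3-g_2x-g_3$ over $\Q$ without complex multiplication, and consider
$$
\frac{dz}{z}=\Big(\frac{y+v}{2(x-u)}+w\Big)\frac{dx}{y},\qquad(u,v)\in\mathcal{E}\setminus\{0\},\quad w\in\mathbb{A}^1 .
$$
The parameter space $S$ is an open subset of $\mathcal{E}^\natural$, and $(z,yz)$ satisfies a system of rank two over the $x$-line. Its generic Picard--Vessiot field is $K(\mathcal{E})(z)$, with $z$ transcendental, so $n=2$ and $g_0=1$. At the torsion points of $\mathcal{E}^\natural$ the function $z$ is algebraic, so these points are exceptional.

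By Serre's theorem \cite{Se}, for large primes $p$ the points of order $p$ form one Galois orbit. These orbits become dense in the maximal compact subgroup as $p$ grows. If they lay on hypersurfaces of bounded degree, a limit of normalized equations would vanish on that subgroup. This is impossible, because the subgroup is a totally real surface in the complex surface $\mathcal{E}^\natural$.
\end{remark}

\end{document}
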